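\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb,bm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bxi}{{\bm \xi}}
\newcommand{\balpha}{{\bm \alpha}}
\newcommand{\btheta}{{\bm \theta}}
\newcommand{\btau}{{\bm \tau}}
\newcommand{\z}{{\bm z}}
\newcommand{\w}{{\bm w}}
\newcommand{\x}{{\bm x}}
\newcommand{\n}{{\bm n}}
\newcommand{\s}{{\bm s}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\covol}{covol}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
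\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Equidistribution for singular test functions]{Effective equidistribution of Galois orbits\\ for singular test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how singular a test function may be in Bilu's equidistribution theorem, and what the singularity costs in the rate of convergence. Growth of order $(\log 1/{\rm dist})^{\gamma}$ is admissible along all algebraic subvarieties of codimension $c$ exactly when $\gamma\le 1$ and $\gamma<c$. The error term then has the optimal exponent $\min\{1/2,\,1-\gamma/c\}$ in the height. The case $\gamma=1$, $c\ge2$ answers a question of Dimitrov and Habegger. We also obtain square-root bounds for greatest common divisors and for heights of images of small points, and we settle a problem of Carneiro and Das on the multidimensional angular discrepancy.
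\end{abstract}

\maketitle

\section{Introduction}

The question studied here comes from Diophantine geometry, and the tools come from Fourier analysis and the geometry of numbers. By a theorem of Bilu \cite{Bilu}, the Galois orbits of a strict sequence of points of small height in $(\Qb^{\times})^N$ equidistribute on the unit polycircle, when tested against bounded continuous functions. Many of the functions that one wants to average in arithmetic are unbounded: a local height has a logarithmic singularity along a subvariety. Our aim is to find which singularities are allowed, and to prove the corresponding effective estimates.

\smallskip

For bounded test functions there is a substantial literature. In dimension one we mention Petsche \cite{P}, Favre and Rivera-Letelier \cite{FR}, and Baker and Masser \cite{BM}. In any dimension there are the works of D'Andrea, Narv\'aez-Clauss and Sombra \cite{DNS}, of Yap \cite{Yap}, and of Carneiro and Das \cite{CD}. The last of these traces the dependence of the rate on the regularity of the test function, down to mere continuity, and is our starting point.

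Less is known for unbounded functions. Autissier \cite{Au} showed that equidistribution can fail for $\log|z-2|$. Chambert-Loir and Thuillier \cite{CLT} proved it, without a rate, for logarithmic singularities along unions of torsion cosets of codimension one; see also \cite{BS}. For torsion points, Baker, Ih and Rumely \cite{BIR} treated $\log|P|$ when $N=1$, and Dimitrov and Habegger \cite{DH} obtained a power saving for essentially atoral $P$ in any dimension. Dimitrov and Habegger then asked \cite[\S1.1]{DH} whether a power saving holds for \emph{all} points of small height, if the test function is at worst as singular as $\log(|P|^2+|Q|^2)$ with $P$ and $Q$ coprime.

\smallskip

We answer this question affirmatively, under a natural bound on the gradient (a rate always requires some regularity), with every exponent below $1/2$. This is one case of Theorem \ref{Thm_main}, which gives the optimal exponent for each codimension and each power of the logarithm.

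One central problem is \emph{not} solved here: the conjecture of \cite{DH} that $\log|P|$ equidistributes along torsion points for every $P$. It concerns the borderline case $\gamma=c=1$, in which the statement for general small points is false. See \cite{Ch,JLS} for recent work on that problem and on its abelian analogue.

\subsection{Background}
We write $X=(\C^{\times})^N$ and use the coordinates $z_j=e^{2\pi i\theta_j+s_j}$, with $(\btheta,\s)\in\T^N\times\R^N$ and $\T=\R/\Z$. Let $\mu_0$ be the Haar probability measure of the polycircle $\{\s={\bm 0}\}$. For $\bxi\in(\Qb^{\times})^N$, let $h(\bxi)=h(\xi_1)+\dots+h(\xi_N)$ be the sum of the Weil heights of its coordinates. Let $S$ be the Galois orbit of $\bxi$ over $\Q$, and $\mu_S$ the uniform probability measure on $S$. As in \cite{CD} we set
\[
\E(F,\bxi):=\left|\int_X F\dd\mu_S-\int_X F\dd\mu_0\right|.
\]
A sequence is strict if it has only finitely many terms in each proper algebraic subgroup.

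\begin{theorem}[Bilu]
If $\{\bxi_k\}$ is strict and $h(\bxi_k)\to0$, then $\E(F,\bxi_k)\to0$ for every bounded continuous function $F$ on $X$.
\end{theorem}

An effective statement must also measure strictness. Let $\omega(\bxi)$ be the \emph{obstruction degree}, that is, the least degree of a non-zero polynomial in $\Q[x_1,\dots,x_N]$ vanishing at $\bxi$. Our basic parameter is
\[
H=H(\bxi):=h(\bxi)+\frac{\log(2\omega(\bxi))}{\omega(\bxi)}.
\]
Dimitrov and Habegger use instead
\[
h_{\delta}(\bxi):=h(\bxi)+\frac1{\delta(\bxi)},\qquad \delta(\bxi):=\inf\big\{\|\n\|_{\infty}:\ \n\in\Z^N\setminus\{{\bm 0}\},\ \bxi^{\n}=1\big\}\in[1,\infty].
\]
A theorem of Amoroso and Viada \cite{AV} implies (see Appendix \ref{App_C}) that, for some $A_N>0$,
\begin{equation}\label{conversion}
H(\bxi)\lesssim h_{\delta}(\bxi)\,|\log h_{\delta}(\bxi)|^{A_N}\qquad\text{when } h_{\delta}(\bxi)\le 1/2.
\end{equation}
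In particular $H\to0$ along every sequence in Bilu's theorem. The parameter $h_{\mathcal D}$ of \cite{CD} satisfies $h_{\delta}\lesssim h_{\mathcal D}$, so all our bounds can also be expressed in terms of it.

\smallskip

We give $X$ the flat metric $\dist(\z,\w):=\sum_{j}|\Log(z_j/w_j)|$, where $\Log$ is the principal branch, and we write $|\nabla F|$ for the pointwise Lipschitz constant of $F$. The proximity to a closed set $Z\subset X$ is
\[
\lambda_Z(\z):=\log^+\frac{1}{\dist(\z,Z)}.
\]
A closed set $\Sigma\subset X$ is called \emph{$B$-thin} if $\mu_0\{\z:\dist(\z,\Sigma)\le r\}\le Br$ for all $r>0$. Every complex algebraic hypersurface is $B$-thin for some $B$ (Lemma \ref{Lem_thin}), and so is the boundary of an angular box.

\subsection{Equidistribution in the presence of singularities}
We first consider the archimedean place, and then all places together.

\subsubsection{Singularities along a subvariety}
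Let $Z\subsetneq X$ be an algebraic set defined over $\Qb$, and let $\gamma\ge0$ and $B\ge1$. We denote by $\F(Z,\gamma,B)$ the class of functions $F:X\setminus Z\to\R$ such that:
\begin{enumerate}
\item[(i)] $|F|\le(1+\lambda_Z)^{\gamma}+\|\s\|_1$;
\item[(ii)] there is a $B$-thin set $\Sigma\supset Z$ outside of which $F$ is locally Lipschitz, with
\[
|\nabla F|\le 1+\frac1{\dist(\cdot,\Sigma)}.
\]
\end{enumerate}
Thus $F$ may blow up along $Z$ and at infinity, and it may jump or oscillate along $\Sigma$. The codimension of $Z$ is the least codimension of its components ($c=\infty$ if $Z$ is empty). Our main result is the following.

\begin{theorem}\label{Thm_main}
Let $Z$ have codimension $c$, and let $0\le\gamma\le1$ with $\gamma<c$. Put
\[
\kappa:=\min\Big\{\frac12,\ 1-\frac{\gamma}{c}\Big\}.
\]
If $H=H(\bxi)$ is small enough in terms of $N$ and $Z$, then $S\cap Z=\emptyset$, and every $F\in\F(Z,\gamma,B)$ satisfies
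\begin{equation}\label{main_bound}
\E(F,\bxi)\lesssim_{Z,B} H^{\kappa}\,|\log H|^{5/2}.
\end{equation}
Moreover, neither the exponent $\kappa$ nor the range of $\gamma$ can be improved. In each of the following cases there are a set $Z$ of codimension $c$, a constant $B$, and points $\bxi_k$ with $H_k:=H(\bxi_k)\to0$, with the stated property.
\begin{enumerate}
\item[(a)] If $1\le c\le N$, then $\E(F_k,\bxi_k)\gtrsim(H_k/|\log H_k|)^{1/2}$ for some $F_k\in\F(Z,0,B)$.
\item[(b)] If $c=1$ and $0<\gamma\le1$, then $\E(F,\bxi_k)\gtrsim(H_k/|\log H_k|)^{1-\gamma}$ for some $F\in\F(Z,\gamma,B)$.
\item[(c)] If $1\le c\le N$ and $\gamma>1$, then $\E(F,\bxi_k)\to\infty$ for some $F$ that is continuous on $X\setminus Z$ and satisfies $0\le F\le\lambda_Z^{\gamma}$.
\end{enumerate}
\end{theorem}

\noindent{\sc Remark:} We make no claim that the power of the logarithm in \eqref{main_bound} is optimal. The work \cite{AV} is not used in the proof of Theorem \ref{Thm_main}; it only serves to pass from $H$ to $h_\delta$.

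\smallskip

In codimension at least two, a full logarithmic singularity therefore costs nothing in the exponent. This gives the answer to the question of Dimitrov and Habegger.

\begin{corollary}\label{Cor_DH}
Let $P_0,\dots,P_r\in\Qb[\x]$ be non-zero polynomials whose common zero set $Z\subset X$ has codimension at least $2$. Let $F$ be $\log\sum_i|P_i|^2$, or $\log\max_i|P_i|$, or any multiple of a function in some class $\F(Z,1,B)$. Then, for every $\varepsilon>0$ and all $\bxi$ with $h_{\delta}(\bxi)$ small enough,
\[
\E(F,\bxi)\lesssim_{F,\varepsilon}\big(h(\bxi)+\delta(\bxi)^{-1}\big)^{\frac12-\varepsilon}.
\]
\end{corollary}

A single polynomial can be treated when the orbit lies on the polycircle. We write $m(P)=\int\log|P|\dd\mu_0$ for the Mahler measure.

\begin{corollary}\label{Cor_atoral}
Let $P\in\Qb[\x]$, and assume that its zeros on the polycircle lie in an algebraic set of codimension at least $2$ defined over $\Qb$. If $S$ lies on the polycircle and $h_{\delta}(\bxi)$ is small enough, then for every $\varepsilon>0$,
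\[
\frac1{|S|}\sum_{\balpha\in S}\log|P(\balpha)|=m(P)+O_{P,\varepsilon}\big(h_{\delta}(\bxi)^{\frac12-\varepsilon}\big).
\]
\end{corollary}

For torsion points, \cite[Theorem 1.1]{DH} gives this formula with some positive exponent depending on $P$, and it also allows zeros on torsion cosets of codimension one. Its proof uses a theorem of Bombieri, Masser and Zannier on unlikely intersections, which we do not need.

\subsubsection{Greatest common divisors and heights}
For each place $v$ of $\Q$, fix an extension of the usual absolute value $|\cdot|_v$ to $\Qb$. For $P,Q\in\Z[\x]$ put
\[
h_{\gcd}(P,Q;\bxi):=\sum_{p\text{ prime}}\frac1{|S|}\sum_{\balpha\in S}\log^+\frac1{\max\{|P(\balpha)|_p,|Q(\balpha)|_p\}}.
\]
If $\bxi$ has integral coordinates, this is the logarithm of the norm of the ideal $(P(\bxi),Q(\bxi))$ of $\Q(\bxi)$, divided by $[\Q(\bxi):\Q]$.

\begin{theorem}\label{Thm_gcd}
The following hold when $H=H(\bxi)$ is small enough in terms of the polynomials involved.
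\begin{enumerate}
\item[(i)] If $P,Q$ are non-zero and coprime in $\Z[\x]$, then $h_{\gcd}(P,Q;\bxi)\lesssim_{P,Q}(H|\log H|)^{1/2}$.
\item[(ii)] If $P_0,\dots,P_r$ are non-zero and have no common factor in $\Z[\x]$, then the Weil height of the point $(P_0(\bxi):\dots:P_r(\bxi))\in\mathbb P^r$ equals
\[
\int_X\log\max_i|P_i|\dd\mu_0+O_{P_0,\dots,P_r}\big(H^{1/2}|\log H|^{5/2}\big).
\]
\end{enumerate}
\end{theorem}

Limit formulas for heights in the spirit of (ii) are studied by Gualdi and Sombra \cite{GS} and by Destic, Hultberg and Szachniewicz \cite{DHS}. Our contribution here is the rate, valid for all small points.

\subsection{Appendices}
Appendix \ref{App_A} bounds the angular discrepancy in any dimension, with every exponent below $1/2$ in place of the exponent $1/3$ of \cite{CD}. It also removes the dependence on the degree. Appendix \ref{App_B} contains two elementary lemmas on polynomials, and Appendix \ref{App_C} proves \eqref{conversion}.

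\subsection{Conventions}
Vectors are written in bold, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $N$ and on the fixed data ($Z$, $B$, given polynomials), but never on $\bxi$. In the proofs we assume that $H$ is small, so that $\omega=\omega(\bxi)$ is large, and we put $\LL:=\log(1/H)$. Since $H\ge1/(2\omega)$, we have
\begin{equation}\label{omega}
\LL/\omega\le\log(2\omega)/\omega\le H.
\end{equation}
We abbreviate $\int f\dd\mu_S$ to $\langle f\rangle$. We use the standard inequality $\langle\|\s\|_1\rangle\le2h(\bxi)$, proved for instance in \cite[Appendix B]{CD}.

Let $V_L$ be the space of complex polynomials of degree at most $L$ in each variable, and $d=(L+1)^N$ its dimension. The norms $\|R\|_1$ and $\|R\|_2$ refer to the coefficients of $R$. The parameter $L$ always tends to infinity with everything else fixed, including $\bxi$, and the terms $o(L)$ are uniform on $X$.

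\section{Consequences of the product formula}

Our method is an effective form of the variational principle of Szpiro, Ullmo and Zhang \cite{SUZ} and Yuan \cite{Y}: we construct an integer polynomial that is small with respect to a chosen weight, and evaluate it at $\bxi$. The polynomial may vanish there. We then pass to a derivative, whose order is controlled by the obstruction degree, as in the work of Amoroso and David \cite{AD}.

We use the following theorem of Waldschmidt and Skoda \cite[Chapter 7]{W}. Let $S\subset\C^N$ be finite, and let $\omega$ be the least degree of a non-zero polynomial vanishing on $S$. Then a non-zero polynomial vanishing to order at least $m$ on $S$ has degree at least $m\omega/N$. For a Galois orbit, this $\omega$ equals $\omega(\bxi)$.

For $R\in V_L$ and a multi-index $\btau$, put $R_{\btau}:=\x^{\btau}\partial^{\btau}R/\btau!$. This operation multiplies $\x^{\n}$ by $\prod_j\binom{n_j}{\tau_j}$, so it preserves $V_L$ and $\Z[\x]$. Let $g_v(\z):=\sum_j\log^+|z_j|_v$ and $g:=g_{\infty}$. Then $\sum_v\langle g_v\rangle=h(\bxi)$.

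\begin{lemma}\label{Lem_product}
Let $R\in V_L\cap\Z[\x]$ be non-zero. There is a multi-index $\btau$, with $|\btau|\le N^2L/\omega$, such that $R_{\btau}$ has no zero on $S$ and
\begin{equation}\label{product}
\sum_v\av{\log|R_{\btau}|_v-Lg_v}=-L\,h(\bxi).
\end{equation}
The terms with $v$ finite are non-positive, so $\langle\log|R_{\btau}|-Lg\rangle\ge-Lh(\bxi)$. Moreover,
\begin{equation}\label{norm_tau}
\|G_{\btau}\|_1\le e^{O(LH)}\|G\|_1\qquad\text{for all }G\in V_L.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $R$ has degree at most $NL$, and it has the same order $m$ at all points of $S$. Hence $m\le N^2L/\omega$. Choose $\btau$ with $|\btau|=m$ and $R_{\btau}(\bxi)\neq0$. Then \eqref{product} is the product formula, and the sign of the finite terms comes from the ultrametric inequality. Finally,
\[
\prod_j\binom{n_j}{\tau_j}\le\binom{NL}{m}\le\Big(\frac{e\omega}{N}\Big)^{N^2L/\omega},
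\]
which gives \eqref{norm_tau} by \eqref{omega}.
\end{proof}

\begin{lemma}\label{Lem_weight}
Let $u:X\to\R$ be $1$-Lipschitz. Suppose that some non-zero $R\in V_L\cap\Z[i][\x]$ satisfies $\log|R|\le L(g-u)$ on $X$. Then $\langle u\rangle\le(N^2+4N+1)H$.
\end{lemma}

\begin{proof}
Let $R^*\in V_{2L}\cap\Z[\x]$ be the product of $R$ and the polynomial with conjugate coefficients. Then $\log|R^*|\le2L(g-u^*)$, where $u^*(\z)=\frac12(u(\z)+u(\overline{\z}))$. The function $u^*$ is $1$-Lipschitz and $\langle u^*\rangle=\langle u\rangle$.

Apply Lemma \ref{Lem_product} to $R^*$. For $\balpha\in S$, the polydisc $|z_j-\alpha_j|\le H|\alpha_j|$ lies within distance $2NH$ of $\balpha$. Cauchy's inequality on this polydisc gives
\[
\log|R^*_{\btau}(\balpha)|\le|\btau|\LL+2L\big(g(\balpha)-u^*(\balpha)+4NH\big).
\]
Averaging over $S$, we get $\langle u\rangle\le h(\bxi)+N^2\LL/\omega+4NH$. We conclude by \eqref{omega}.
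\end{proof}

We also need a Schwarz lemma.

\begin{lemma}\label{Lem_Schwarz}
Let $n>0$, and let $G\in V_L$ vanish to order at least $n$ at each point of a non-empty closed set $Z\subset X$. Then, for $\z\in X$,
\[
|G(\z)|\le\|G\|_1\,e^{Lg(\z)}\min\Big\{1,\ \Big(\frac{e^2L\dist(\z,Z)}{n}\Big)^{n}\Big\}.
\]
\end{lemma}

\begin{proof}
The bound $|G|\le\|G\|_1e^{Lg}$ is clear. Let $\w\in Z$ be nearest to $\z$, and put $\rho=\dist(\z,\w)$. We may assume that $\rho>0$ and $r:=n/(L\rho)>1$. With $y_j=\Log(z_j/w_j)$, the entire function $f(t)=G(w_1e^{ty_1},\dots,w_Ne^{ty_N})$ vanishes to order at least $n$ at $0$. On $|t|=r$ it satisfies
\[
|f(t)|\le\|G\|_1e^{Lg(\z)+L(r+1)\rho}\le\|G\|_1e^{Lg(\z)+2n}.
\]
Since $G(\z)=f(1)$, the classical Schwarz lemma finishes the proof.
\end{proof}

\section{Consequences of Minkowski's theorem}

A Euclidean lattice of rank $r$ and covolume $\Delta$ contains a non-zero vector of length at most $\sqrt r\,\Delta^{1/r}$. In particular, a positive definite Hermitian form $q$ on $\C^d$ satisfies $q(R)\le2d(\det q)^{1/d}$ for some non-zero $R\in\Z[i]^d$. The same holds for a real quadratic form and $\Z^d$. We apply this in three ways.

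\subsection{A local estimate for Lipschitz functions}
The point of the next result is that the error becomes smaller when $\varphi$ has small integral. This will allow us to sum over all scales near a singular set.

\begin{proposition}\label{Prop_local}
Let $\varphi:X\to[0,\infty)$ be $K$-Lipschitz, and put $a=\int\varphi\dd\mu_0$. Then
\[
\E(\varphi,\bxi)\lesssim(aKH\LL)^{1/2}+KH\LL.
\]
\end{proposition}

We use a kernel with almost exponential decay, built as a product in the manner of Ingham.

\begin{lemma}\label{Lem_kernel}
For integers $b,J\ge1$ there is a Laurent polynomial $\Phi(x)=\sum_{|n|\le b}\beta_nx^n$, with $\Phi(1)=1$, such that for $x=e^{2\pi i\theta+s}$,
\[
\log|\Phi(x)|\le b|s|+1-\frac{b}{3J}\big(\|\theta\|-2^{-J}\big).
\]
\end{lemma}

\begin{proof}
Let $D_k(x)=(2k+1)^{-1}\sum_{|n|\le k}x^n$. For $|x|\le1$ we have $|1-x|\ge2\|\theta\|$. Summing the geometric series and using $D_k(x)=D_k(1/x)$, we get
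\[
|D_k(x)|\le e^{k|s|}\min\Big\{1,\frac1{2k\|\theta\|}\Big\}.
\]
Take $\Phi=\prod_{j=1}^JD_{2^j}^{\,k_j}$ with $k_j=\lfloor b/(2^jJ)\rfloor$. Then $|\Phi(x)|\le e^{b|s|}$, which is enough if $\|\theta\|<2^{-J}$. Otherwise $2^{-j}\le\|\theta\|\le2^{1-j}$ for some $1\le j\le J$. In that case $|\Phi(x)|\le e^{b|s|}2^{-k_j}$ and $k_j\ge b\|\theta\|/(2J)-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_local}]
By scaling we may assume that $K=1$. Replacing $\varphi(\btheta,\s)$ by $\varphi(\btheta,{\bm 0})$ changes $\langle\varphi\rangle$ by at most $2h(\bxi)$, so we may also assume that $\varphi$ depends only on $\btheta$. Fix $0<\eta\le1/10$ and set
\[
J=\lceil\log_2(1/H)\rceil,\qquad\epsilon=\frac{\eta}{20J},\qquad b=\lfloor\eta L\rfloor,\qquad a_{\pm}=(1\pm2\eta)^Na.
\]
Let $\Psi(\z)=\prod_j\Phi(z_j)$, with $\Phi$ from Lemma \ref{Lem_kernel}. For large $L$ we have $2\pi\epsilon L\le b/(3J)$. Hence, for $\z\in X$ and $\w$ on the polycircle,
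\begin{equation}\label{star}
\log|\Psi(\z/\w)|+\epsilon L\,|\varphi(\z)-\varphi(\w)|\le b\|\s(\z)\|_1+NLH+N.
\end{equation}
Let $\Gamma_M$ be the grid of points whose coordinates are $M$-th roots of unity. The average of $\varphi$ over $\Gamma_M$ tends to $a$ as $M\to\infty$.

\smallskip

\noindent\emph{Step 1: the upper bound, by sampling on a fine grid.} Let $M=L+2b+1$. The coefficients of the Laurent polynomial $\Phi(x)\sum_{n=-b}^{L+b}x^n$ equal $1$ in the range $[0,L]$ and vanish outside $[-2b,L+2b]$. Therefore every $R\in V_L$ satisfies
\begin{equation}\label{sampling}
R(\z)=\sum_{\w\in\Gamma_M}R(\w)\,\Psi(\z/\w)\prod_{j=1}^N\frac1M\sum_{n=-b}^{L+b}(z_j/w_j)^n.
\end{equation}
Consider on $V_L$ the Hermitian form
\[
q(R)=\|R\|_2^2+\sum_{\w\in\Gamma_M}e^{2\epsilon L\varphi(\w)}|R(\w)|^2.
\]
The identity $\det(I+A^*A)=\det(I+AA^*)$ and Hadamard's inequality give
\[
\det q\le\prod_{\w\in\Gamma_M}\big(1+d\,e^{2\epsilon L\varphi(\w)}\big).
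\]
Since $\varphi\ge0$ and $M^N/d\to(1+2\eta)^N$, it follows that $(\det q)^{1/(2d)}\le e^{\epsilon La_++o(L)}$. Minkowski's theorem provides a non-zero $R\in V_L\cap\Z[i][\x]$ with
\[
|R(\w)|\le e^{\epsilon L(a_+-\varphi(\w))+o(L)}\qquad(\w\in\Gamma_M).
\]
The last product in \eqref{sampling} has modulus at most $e^{Lg+b\|\s\|_1}$. By \eqref{star}, we have on $X$
\[
\log|R|\le L\big(g+\epsilon(a_+-\varphi)+2\eta\|\s\|_1+NH\big)+o(L).
\]
Since $\epsilon+2\eta\le1$, Lemma \ref{Lem_weight} applies. For $L$ large it yields
\begin{equation}\label{upper}
\epsilon\big(\langle\varphi\rangle-a_+\big)\le O(H).
\end{equation}

\smallskip

\noindent\emph{Step 2: the lower bound, by interpolating on a coarse grid.} Now let $M=L-2b+1$. For $\w\in\Gamma_M$ put
\[
\ell_{\w}(\z)=\Psi(\z/\w)\prod_{j=1}^N\frac1M\sum_{n=b}^{L-b}(z_j/w_j)^n.
\]
This polynomial lies in $V_L$. It equals $1$ at $\w$ and vanishes at the other points of $\Gamma_M$. Hence, for $R\in V_L$, the polynomial
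\[
R^{\flat}:=R-\sum_{\w\in\Gamma_M}R(\w)\ell_{\w}
\]
vanishes on $\Gamma_M$. Equivalently, its coefficients sum to zero on each residue class of exponents modulo $M$. Let $c_{\n}(R)$ be the coefficient of $\x^{\n}$ in $R^{\flat}$, for $\n\in[0,L]^N\setminus[0,M-1]^N$. Then $\|R^{\flat}\|_1\le2\sum_{\n}|c_{\n}(R)|$.

The $d$ linear forms $R(\w)$ and $c_{\n}(R)$ have a determinant of modulus $M^{NM^N/2}$. Indeed, row operations turn $c_{\n}(R)$ into the coefficient of $\x^{\n}$ in $R$, and what remains is the Fourier matrix of $\Gamma_M$. So the form
\[
q(R)=\sum_{\w\in\Gamma_M}e^{-2\epsilon L\varphi(\w)}|R(\w)|^2+\sum_{\n}|c_{\n}(R)|^2
\]
is positive definite, and $(\det q)^{1/(2d)}=e^{-\epsilon La_-+o(L)}$. We obtain a non-zero $R\in V_L\cap\Z[i][\x]$ with
\[
|R(\w)|\le e^{\epsilon L(\varphi(\w)-a_-)+o(L)}\quad(\w\in\Gamma_M),\qquad\|R^{\flat}\|_1\le e^{-\epsilon La_-+o(L)}.
\]
Using \eqref{star} and $\varphi\ge0$, we get on $X$
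\[
\log|R|\le L\big(g+\epsilon(\varphi-a_-)+\eta\|\s\|_1+NH\big)+o(L).
\]
Lemma \ref{Lem_weight} now gives
\begin{equation}\label{lower}
\epsilon\big(a_--\langle\varphi\rangle\big)\le O(H).
\end{equation}

\smallskip

From \eqref{upper} and \eqref{lower} we have $|\langle\varphi\rangle-a|\lesssim\eta a+H\LL/\eta$. We finish by choosing $\eta=\min\{1/10,(H\LL/a)^{1/2}\}$.
\end{proof}

\subsection{Proximity in codimension two}
A non-zero integer multiple of $P^{\nu}$ has size at least $e^{\nu m(P)}$. The next lemma shows that this main term disappears when we may add multiples of two coprime powers.

\begin{lemma}\label{Lem_pair}
Let $P,Q$ be non-zero and coprime in $\Z[\x]$. Let $\sigma>0$ be small enough in terms of $P$ and $Q$, and put $\nu=\lceil\sigma L\rceil$. For large $L$ there are $A_1,A_2\in\Z[\x]$, with $A_1P^{\nu}$ and $A_2Q^{\nu}$ in $V_L$, such that $R=A_1P^{\nu}+A_2Q^{\nu}$ is non-zero and
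\[
\log\|R\|_1\lesssim\sigma^2\log(1/\sigma)\,L.
\]
\end{lemma}

\begin{proof}
For $U\in\{P,Q,PQ\}$, consider the lattice $\Lambda_U=V_L\cap U^{\nu}\Z[\x]$ with the norm $\|\cdot\|_2$. It has the basis $\x^{\n}U^{\nu}$, where $0\le n_j\le L-\nu\deg_{x_j}U$. Its rank $r$ therefore satisfies $d-r\lesssim\sigma d$. We claim the Szeg\H{o}-type estimate
\begin{equation}\label{szego}
\log\covol\Lambda_U=\nu d\,m(U)+O\big(\sigma^2\log(1/\sigma)\,Ld\big).
\end{equation}

For the lower bound, order the basis lexicographically. A basis vector minus a real combination of earlier ones has the form $U^{\nu}A$, where $A$ has leading coefficient $1$. Thus $m(A)\ge0$, and $\|U^{\nu}A\|_2\ge e^{m(U^{\nu}A)}\ge e^{\nu m(U)}$. By Gram--Schmidt orthogonalization, $\log\covol\Lambda_U\ge\nu r\,m(U)$.

For the upper bound, let $E$ be the $d\times r$ matrix with entries $d^{-1/2}\w^{\n}$, where $\w\in\Gamma_{L+1}$. Its columns are orthonormal. By Parseval's identity on $\Gamma_{L+1}$, the Gram matrix of our basis is $E^*\,{\rm diag}(|U(\w)|^{2\nu})\,E$. By the Cauchy--Binet formula, its determinant is a convex combination of products of $r$ diagonal entries. Hence, for $0<t\le1$,
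\[
\log\covol\Lambda_U\le\nu(d-r)\log(1/t)+\nu\sum_{\w\in\Gamma_{L+1}}\log\max\{|U(\w)|,t\}.
\]
Take $t=\sigma^k$, with $k=\max\{1,\deg U\}$. Lemma \ref{Lem_thin}(ii) gives
\[
\int\log^+\frac{t}{|U|}\dd\mu_0=\int_0^{\infty}\mu_0\{|U|<te^{-y}\}\dd y\lesssim\sigma.
\]
So the last sum over $\Gamma_{L+1}$ equals $d\,(m(U)+O(\sigma)+o(1))$. This proves \eqref{szego}.

Unique factorization gives $\Lambda_P\cap\Lambda_Q=\Lambda_{PQ}$. We now use the standard inequality
\[
\covol(\Lambda_P+\Lambda_Q)\,\covol(\Lambda_P\cap\Lambda_Q)\le\covol(\Lambda_P)\,\covol(\Lambda_Q).
\]
It follows from the isomorphism $\Lambda_P/(\Lambda_P\cap\Lambda_Q)\cong(\Lambda_P+\Lambda_Q)/\Lambda_Q$, because orthogonal projections do not increase volumes. Since $m(PQ)=m(P)+m(Q)$, the main terms in \eqref{szego} cancel, and
\[
\log\covol(\Lambda_P+\Lambda_Q)\le O\big(\sigma^2\log(1/\sigma)\,Ld\big).
\]
The lattice $\Lambda_P+\Lambda_Q$ has rank at least $d/2$. Minkowski's theorem now provides $R$.
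\end{proof}

\begin{proposition}\label{Prop_codim2}
Let $P,Q$ be non-zero and coprime in $\Z[\x]$, and let $Y\subset X$ be their common zero set. Then
\[
h_{\gcd}(P,Q;\bxi)+\av{\max\{0,\lambda_Y-\LL\}}\lesssim(H\LL)^{1/2}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lem_pair} with $\sigma=(H/\LL)^{1/2}$, so that $\log\|R\|_1\lesssim LH$. Let $\btau$ be given by Lemma \ref{Lem_product}. Since $\sigma\ge2N^2/\omega$, the integer $n=\nu-|\btau|$ is at least $\sigma L/2$. By Leibniz's rule,
\[
R_{\btau}=A_1'P^{n}+A_2'Q^{n}\qquad\text{with }A_1',A_2'\in V_L\cap\Z[\x].
\]
At a prime $p$ we therefore have, on $S$,
\[
\log|R_{\btau}|_p-Lg_p\le-\frac{\sigma L}{2}\log^+\frac1{\max\{|P|_p,|Q|_p\}}.
\]
The polynomial $R_{\btau}$ vanishes to order at least $\sigma L/2$ on $Y$, and $\log(2e^2/\sigma)\le\LL$. Hence Lemma \ref{Lem_Schwarz} and \eqref{norm_tau} give, at the archimedean place,
\[
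\log|R_{\btau}|-Lg\le O(LH)-\frac{\sigma L}{2}\max\{0,\lambda_Y-\LL\}.
\]
Inserting these inequalities in \eqref{product}, we find that the quantity to be estimated is $O(H/\sigma)$.
\end{proof}

\subsection{Proximity to a divisor}
The next argument is modelled on Mignotte's lower bound for $|\alpha-1|$ \cite{Mi}. Exact vanishing along a general divisor is too expensive, so we only ask for approximate vanishing.

\begin{proposition}\label{Prop_divisor}
Let $Z\subset X$ be a non-empty closed set on which a non-zero $Q\in\Z[\x]$ vanishes. Then $\langle\lambda_Z\rangle\lesssim1$, and
\[
\mu_S\{\lambda_Z\ge T\}\lesssim(H/T)^{1/2}\qquad\text{for }4\LL\le T\le1/H.
\]
\end{proposition}

\begin{proof}
Let $k=\deg Q$. Since $\omega>k$, we have $Q(\bxi)\ne0$. The product formula gives $\langle\log|Q|-kg\rangle\ge-kh(\bxi)$, while Lemma \ref{Lem_Schwarz} gives $\log|Q|-kg\le O(1)-\lambda_Z$. This proves the first claim.

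For the second, put $\sigma=(H/T)^{1/2}$ and $\nu=\lceil\sigma L\rceil$. Then $H\le\sigma\le H^{1/2}$, and in particular $\sigma\ge2N^2/\omega$. In the space of real polynomials in $V_L$, the multiples of $Q^{\nu}$ form a subspace of codimension $O(\sigma d)$. Let $\Pi$ be the orthogonal projection onto it. The quadratic form
\[
q(R)=\|R\|_2^2+e^{2\nu T}\|R-\Pi R\|_2^2
\]
has $\log\det q\lesssim\sigma d\,\nu T\lesssim dLH$. So there is a non-zero $R\in V_L\cap\Z[\x]$ with
\[
\|\Pi R\|_1\le e^{O(LH)},\qquad\|R-\Pi R\|_1\le e^{O(LH)-\nu T}.
\]
Let $\btau$ be given by Lemma \ref{Lem_product}. By \eqref{norm_tau} we have $\log|R_{\btau}|-Lg\le O(LH)$ everywhere.

The polynomial $(\Pi R)_{\btau}$ vanishes to order at least $\sigma L/2$ on $Z$, and $2e^2/\sigma\le e^{T/2}$. We estimate it by Lemma \ref{Lem_Schwarz}, and we estimate $(R-\Pi R)_{\btau}$ trivially. This gives
\[
\log|R_{\btau}|-Lg\le O(LH)-\frac{\sigma LT}{4}\qquad\text{on }\{\lambda_Z\ge T\}.
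\]
Lemma \ref{Lem_product} now yields $\sigma T\,\mu_S\{\lambda_Z\ge T\}\lesssim H$, as required.
\end{proof}

\section{Proofs of Theorems \ref{Thm_main} and \ref{Thm_gcd}}

\subsection{Bounded functions}
We first treat jumps and oscillation.

\begin{proposition}\label{Prop_bounded}
Let $F:X\to\R$ satisfy $|F|\le A$, where $1\le A\le1+4\LL$. Assume that, outside a $B$-thin set $\Sigma$, the function $F$ is locally Lipschitz with $|\nabla F|\le1+1/\dist(\cdot,\Sigma)$. Then
\[
\E(F,\bxi)\lesssim_B A\,H^{1/2}\LL^{3/2}.
\]
\end{proposition}

\begin{proof}
For $K\ge2$ define the envelope
\[
F_K(\z):=\sup_{\w\in X}\big\{F(\w)-K\dist(\z,\w)\big\}.
\]
It is $K$-Lipschitz, it decreases as $K$ grows, and $F\le F_K\le A$. Only points $\w$ within distance $2A/K$ of $\z$ matter in the supremum. If $\dist(\z,\Sigma)>4A/K$, then $|\nabla F|\le1+K/(2A)\le K$ on that ball, and so $F_K(\z)=F(\z)$. Therefore
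\begin{equation}\label{envelope}
0\le\int(F_K-F)\dd\mu_0\le\frac{8A^2B}{K}.
\end{equation}

Let $K_0$ be a power of $2$ comparable to $AH^{-1/2}$. With $K$ running over the powers of $2$, we have
\[
F\le F_{K_0}=F_2-\sum_{2\le K<K_0}\varphi_K,\qquad\varphi_K:=F_K-F_{2K}.
\]
Each $\varphi_K$ is non-negative and $3K$-Lipschitz, and its integral is at most $8A^2B/K$. We apply Proposition \ref{Prop_local} to $F_2+A$ and to each of the $O(\LL)$ functions $\varphi_K$. Together with \eqref{envelope} for $K_0$, this gives
\[
\langle F\rangle-\int F\dd\mu_0\le O_B\Big(\frac{A^2}{K_0}+\LL\cdot A(H\LL)^{1/2}+K_0H\LL\Big)=O_B\big(AH^{1/2}\LL^{3/2}\big).
\]
The same argument applies to $-F$.
\end{proof}

\subsection{Proof of the estimate \eqref{main_bound}}

\subsubsection{Setup}
The set $Z$ lies in the zero set of a non-zero $Q\in\Z[\x]$. As soon as $\omega>\deg Q$, the orbit $S$ avoids $Z$. Put $A=(1+4\LL)^{\gamma}$ and $F^{\flat}=\max\{-A,\min\{A,F\}\}$, and extend $F^{\flat}$ by zero on $Z$. By condition (i),
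\[
|F-F^{\flat}|\le G+\|\s\|_1,\qquad\text{where }G:=(1+\lambda_Z)^{\gamma}\,{\bf 1}_{\{\lambda_Z>4\LL\}}.
\]
Since $Z$ is contained in a $B$-thin set, $\int G\dd\mu_0\lesssim BH^4\LL$. Proposition \ref{Prop_bounded} applies to $F^{\flat}$. Hence
\begin{equation}\label{reduction}
\E(F,\bxi)\lesssim H^{1/2}\LL^{5/2}+\langle G\rangle.
\end{equation}
It remains to bound $\langle G\rangle$, and we may assume that $Z$ is not empty.

\subsubsection{The case $c\ge2$}
The polynomials in $\Z[\x]$ that vanish on $Z$ form an ideal. It is not contained in any principal prime ideal, because it contains primitive polynomials and its zero set has codimension at least $2$. By prime avoidance it contains a coprime pair $P,Q$. With $Y$ their common zero set, we have $\lambda_Z\le\lambda_Y$, and so $G\le2\max\{0,\lambda_Y-\LL\}$. Proposition \ref{Prop_codim2} gives $\langle G\rangle\lesssim(H\LL)^{1/2}$. Since $\kappa=1/2$ in this case, \eqref{main_bound} follows from \eqref{reduction}.

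\subsubsection{The case $c=1$}
We use Proposition \ref{Prop_divisor}. For each $T=2^j\cdot4\LL\le1/H$ with $j\ge0$, the contribution to $\langle G\rangle$ of the points with $T<\lambda_Z\le2T$ is
\[
\lesssim T^{\gamma}(H/T)^{1/2}\le\max\{H^{1/2},H^{1-\gamma}\}.
\]
There are $O(\LL)$ such values of $T$. The points with $\lambda_Z>1/H$ contribute $\lesssim H^{1-\gamma}\langle\lambda_Z\rangle\lesssim H^{1-\gamma}$. Thus $\langle G\rangle\lesssim H^{\kappa}\LL$, and \eqref{main_bound} follows again. \qed

\subsection{Proofs of Corollaries \ref{Cor_DH} and \ref{Cor_atoral}}
By Lemmas \ref{Lem_thin} and \ref{Lem_log}, the functions $\log\sum_i|P_i|^2$ and $\log\max_i|P_i|$ are multiples of functions in a class $\F(Z,1,B)$. So Corollary \ref{Cor_DH} follows from \eqref{main_bound} and \eqref{conversion}.

For Corollary \ref{Cor_atoral}, let $Q_1,\dots,Q_r\in\Qb[\x]$ be non-zero polynomials defining the given set of codimension at least $2$. By the \L ojasiewicz inequality there are positive integers $k$ and $C$ such that $\max_i|Q_i|^k\le C|P|$ on the polycircle. Apply Corollary \ref{Cor_DH} to the polynomials $P,Q_1^k/C,\dots,Q_r^k/C$. The logarithm of their maximum modulus equals $\log|P|$ on the polycircle. \qed

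\subsection{Proof of Theorem \ref{Thm_gcd}}
Part (i) is contained in Proposition \ref{Prop_codim2}. The height in part (ii) is
\[
\sum_v\av{\log\max_i|P_i|_v}.
\]
The common zero set of the $P_i$ has codimension at least $2$. By \eqref{main_bound} and Lemma \ref{Lem_log}, the archimedean term equals the stated integral, up to the stated error.

By prime avoidance, the ideal $(P_0,\dots,P_r)$ contains a non-zero coprime pair $P,Q$. Write $P$ and $Q$ as combinations of the $P_i$, and let $k$ bound the degrees of the $P_i$ and of the coefficients of these combinations. For each prime $p$ we then have
\[
-\log^+\frac1{\max\{|P|_p,|Q|_p\}}-kg_p\le\log\max_i|P_i|_p\le kg_p.
\]
So the finite places contribute $O(h_{\gcd}(P,Q;\bxi)+h(\bxi))$, which is $O((H\LL)^{1/2})$ by part (i). \qed

\section{Sharpness of Theorem \ref{Thm_main}}

We use the following observation. Let $t$ be an algebraic number of degree $D$, and let $D<p_2<\dots<p_N$ be primes. The point
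\begin{equation}\label{padding}
\bxi=\big(t,2^{1/p_2},\dots,2^{1/p_N}\big)
\end{equation}
has coordinates of pairwise coprime degrees, so its orbit is the product of their orbits. A non-zero polynomial of degree less than $D$ cannot vanish on such a product. Hence $\omega(\bxi)=D$ and $H(\bxi)=h(t)+O(\log(2D)/D)$.

\subsection{The exponent $1/2$}
We use a Vandermonde product of the kind familiar from the study of algebraic numbers close to $1$; see \cite{Am}. For large $k$, let
\[
A(x)=\prod_{0\le i<j<k}(x^{j-i}-1).
\]
This polynomial is monic of degree $D=(k^3-k)/6$, and it vanishes to order $n=k(k-1)/2$ at $1$. On the unit circle, $|A(x)|=|\det(x^{ij})_{0\le i,j<k}|\le k^{k/2}$ by Hadamard's inequality.

The reciprocal of $2A-1$ is an Eisenstein polynomial at $2$. So a root $t$ of $2A-1$ has degree $D$, and $h(t)\le D^{-1}\log(2k^{k/2}+1)$. The point $\bxi_k$ given by \eqref{padding} thus has $H_k\lesssim k^{-2}\log k$.

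Let $r=1/(100k)$. If $|\Log z|\le r$, then Lemma \ref{Lem_Schwarz} gives
\[
|A(z)|\le(D+1)\,k^{k/2}\,10^{-n}<1/2.
\]
So no conjugate of $t$ lies in this disc. Take $Z=\{z_1=\dots=z_c=1\}$, $\Sigma=\{z_1=1\}$, and
\[
F_k(\z)=\max\{0,\,1-|\Log z_1|/r\}.
\]
Then $F_k\in\F(Z,0,B)$ with $B$ independent of $k$, and $F_k$ vanishes on the orbit. Therefore
\[
\E(F_k,\bxi_k)=\frac{r}{2\pi}\gtrsim\Big(\frac{H_k}{|\log H_k|}\Big)^{1/2}.
\]
This proves (a).

\subsection{The exponent $1-\gamma$}
We use a variant of Autissier's example \cite{Au}. The polynomial $x^{k+1}-2x^k+2$ is Eisenstein at $2$. For large $k$, it changes sign on $[2-2^{2-k},2]$. Let $t$ be a root in this interval. Then $t$ has degree $k+1$ and height at most $(\log5)/(k+1)$. The point $\bxi_k$ given by \eqref{padding} has $H_k$ comparable to $k^{-1}\log k$.

Take $Z=\Sigma=\{z_1=2\}$ and
\begin{equation}\label{Fgamma}
F=\max\{\lambda_Z,1\}^{\gamma}-1.
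\end{equation}
For $0<\gamma\le1$ this function lies in a class $\F(Z,\gamma,B)$. It is non-negative and vanishes on the polycircle. A proportion at least $1/(k+1)$ of the orbit has $\lambda_Z\gtrsim k$. Hence $\E(F,\bxi_k)\gtrsim k^{\gamma-1}$, which proves (b).

\subsection{Failure for $\gamma>1$}
Let $Z=\{z_1=2,\ z_2=\dots=z_c=1\}$, and define $F$ by \eqref{Fgamma}. If $N=1$, the previous example already gives (c). Otherwise, fix primes $p_2<\dots<p_N$, take $k$ large and coprime to them, and let $t$ be as above. With positive real roots, put
\[
\bxi=\big(t,(t/2)^{1/p_2},\dots,(t/2)^{1/p_N}\big).
\]
The prime $2$ is totally ramified in $\Q(t)$, with uniformizer $t$, and $t/2$ has valuation $-k$. Hence each $x^{p_j}-t/2$ is irreducible over $\Q(t)$. The degrees $p_j$ are pairwise coprime, so the orbit $S$ consists of all $(k+1)p_2\cdots p_N$ choices of a conjugate $t'$ of $t$ and of roots of $t'/2$.

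A polynomial of degree less than $p_2$ that vanishes on $S$ is divisible by $x_1-t'$ for every $t'$. So $\omega(\bxi)\ge p_2$ when $k\ge p_2$, and then $H(\bxi)\lesssim(\log p_2)/p_2$. On the other hand $\dist(\bxi,Z)\lesssim2^{-k}$, and therefore
\[
\E(F,\bxi)\gtrsim\frac{k^{\gamma-1}}{p_2\cdots p_N}.
\]
Letting $p_2\to\infty$, with $k$ growing fast enough, we obtain (c). This completes the proof of Theorem \ref{Thm_main}. \qed

\appendix

\section{The angular discrepancy in several dimensions}\label{App_A}

Let $\Delta(\bxi)$ be the supremum of $\big|\mu_S\{\btheta\in I\}-|I|\big|$ over all products of arcs $I\subset\T^N$. Carneiro and Das \cite[Appendix A]{CD} proved that
\[
\Delta(\bxi)\lesssim h_{\mathcal D}(\bxi)^{1/3}\,|\log h_{\mathcal D}(\bxi)|^{2(N-1)/3}\qquad\text{when }h_{\mathcal D}(\bxi)\le e^{-1}.
\]
They asked whether the logarithm and the dependence on the generalized degree can be removed. For $N=1$, Baker and Masser \cite{BM} removed the degree when $\xi$ is not a root of unity. In higher dimension the corresponding hypothesis is multiplicative independence. Some such hypothesis is needed, as the points $(t,t)$ show.

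\begin{theorem}
We have $\Delta(\bxi)\lesssim H^{1/2}|\log H|^{3/2}$ when $H=H(\bxi)\le1/2$. Consequently, for $0<\varepsilon<1/2$ and every $\bxi$,
\[
\Delta(\bxi)\lesssim_{\varepsilon}\big(h(\bxi)+\delta(\bxi)^{-1}\big)^{\frac12-\varepsilon}.
\]
In particular, if $\xi_1,\dots,\xi_N$ are multiplicatively independent, then $\Delta(\bxi)\lesssim_{\varepsilon}h(\bxi)^{\frac12-\varepsilon}$.
\end{theorem}

\begin{proof}
Since $\Delta(\bxi)\le1$, we may assume that $H$ is small. The indicator function of $\{\btheta\in I\}$ is locally constant outside the union $\Sigma$ of at most $2N$ sets of the form $\{\theta_j={\rm const}\}$. The set $\Sigma$ is $B$-thin with $B\lesssim1$. Apply Proposition \ref{Prop_bounded} with $A=1$, and then \eqref{conversion}.
\end{proof}

The choice $\varepsilon=1/6$ answers the question of \cite{CD}.

\section{Two lemmas on polynomials}\label{App_B}

\begin{lemma}\label{Lem_thin}
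Let $Q\in\C[\x]$ be non-zero, of degree at most $k$, where $k\ge1$. Then:
\begin{enumerate}
\item[(i)] the zero set of $Q$ in $X$ is $B$-thin for some $B=B(N,k)$;
\item[(ii)] $\mu_0\{|Q|<t\}\lesssim_Qt^{1/k}$ for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K\ge1$, let $E_K$ be the set of points of the polycircle at which $|\partial_jG|>K|G|$, for some $j$ and some partial derivative $G$ of $Q$ (including $G=Q$). When the other variables are fixed, this inequality puts $z_j$ within distance $k/K$ of one of at most $k$ roots. Hence $\mu_0(E_K)\lesssim_k1/K$.

At a point $\z$ of the polycircle outside $E_K$, we have $|\partial^{\btau}Q(\z)|\le K^{|\btau|}|Q(\z)|$ for all $\btau$. One of these derivatives, of order at most $k$, is a non-zero constant. So $|Q(\z)|\gtrsim_QK^{-k}$, which gives (ii). Moreover, Taylor's formula gives
\[
|Q(\w)-Q(\z)|\le\big(e^{K\|\w-\z\|_1}-1\big)|Q(\z)|.
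\]
So $Q$ has no zero $\w$ with $\dist(\z,\w)\le1/(4K)$. This gives (i).
\end{proof}

\begin{lemma}\label{Lem_log}
Let $P_0,\dots,P_r\in\C[\x]$ be non-zero. Let $Z\subset X$ be their common zero set, and $\Sigma\subset X$ the zero set of their product. Let $F$ be $\log\max_i|P_i|$ or $\log\sum_i|P_i|^2$. Then $|F|\lesssim1+\lambda_Z+\|\s\|_1$ on $X\setminus Z$, and $|\nabla F|\lesssim1+1/\dist(\cdot,\Sigma)$ on $X\setminus\Sigma$.
\end{lemma}

\begin{proof}
The upper bound for $F$ is clear. For the lower bound we use H\"ormander's inequality \cite{Ho}. It states that a real polynomial $f$ on $\R^n$ satisfies $|f(y)|\gtrsim\min\{1,\rho\}^{k}(1+|y|)^{-k}$ for some $k$, where $\rho$ is the Euclidean distance from $y$ to the zero set of $f$. We apply it on $\C^{2N}$ to
\[
f(\z,\z')=\sum_i|P_i(\z)|^2+\sum_j|z_jz_j'-1|^2,
\]
at the point $y=(\z,1/\z)$. There $|y|\lesssim e^{\|\s\|_1}$ and $\min\{1,\dist(\z,Z)\}\lesssim\rho\,e^{\|\s\|_1}$. The lower bound follows.

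For the gradient, it suffices to treat each $\log|P_i|$. With the other variables fixed, we have
\[
\frac{z_j\,\partial_jP_i}{P_i}=\sum_{\beta}\frac1{1-\beta/z_j},
\]
where $\beta$ runs over the roots of $P_i$ in the variable $z_j$. A root $\beta=0$ contributes $1$. Any other root contributes $O(1+1/|\Log(\beta/z_j)|)$, and $|\Log(\beta/z_j)|\ge\dist(\z,\Sigma)$.
\end{proof}

\section{Obstruction degree and multiplicative relations}\label{App_C}

We prove \eqref{conversion}. We apply the main theorem of Amoroso and Viada \cite{AV} to the orbit $S$, viewed inside a hypersurface of degree $\omega$ defined over $\Q$. It provides constants $C$ and $A$, depending only on $N$, such that with $\vartheta=C\omega(\log2\omega)^{A}$ one of the following holds:
\begin{enumerate}
\item[(1)] $h(\bxi)\ge1/\vartheta$;
\item[(2)] $S$ lies in a $\Q$-irreducible union $\mathcal B$ of torsion cosets, of some codimension $k\ge1$, whose components are components of an intersection of hypersurfaces of degree at most $\vartheta$.
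\end{enumerate}

In case (2), B\'ezout's inequality gives $\deg\mathcal B\le\vartheta^k$. Let $T$ be the subtorus underlying $\mathcal B$, and let $\Lambda\subset\Z^N$ be the rank $k$ lattice of characters trivial on $T$. Each non-zero maximal minor of a basis of $\Lambda$ is, up to sign, the degree of a coordinate projection of $T$. Hence $\covol\Lambda\lesssim\deg T$.

The map $\n\mapsto\bxi^{\n}$ sends $\Lambda$ onto the group of roots of unity of some order $q$. Then $\mathcal B$ has $\phi(q)$ components, where $\phi$ is Euler's function, and so $\phi(q)\deg T\le\vartheta^k$. The kernel of this map therefore has covolume
\[
q\covol\Lambda\lesssim\frac{q}{\phi(q)}\,\vartheta^k\lesssim\vartheta^k\log(2\vartheta).
\]
By Minkowski's theorem, $\delta(\bxi)\lesssim\vartheta\log(2\vartheta)$.

In both cases we get $1/h_{\delta}(\bxi)\lesssim\omega(\log2\omega)^{A+1}$. Thus
\[
\frac{\log(2\omega)}{\omega}\lesssim h_{\delta}(\bxi)\,|\log h_{\delta}(\bxi)|^{A+2},
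\]
which proves \eqref{conversion}.

Finally, the parameter of \cite{CD} is $h_{\mathcal D}=h+\log(2\mathcal D)/(3\mathcal D)$, where $\mathcal D=\min_{\n\ne{\bm 0}}\|\n\|_1\deg(\bxi^{\n})$. Since $\mathcal D\le N\delta(\bxi)$, we have $h_{\delta}\lesssim h_{\mathcal D}$, as claimed in the Introduction.

\begin{thebibliography}{99}

\bibitem{Am} F. Amoroso, Algebraic numbers close to 1 and variants of Mahler's measure, J. Number Theory 60 (1996), 80--96.

\bibitem{AD} F. Amoroso and S. David, Le probl\`eme de Lehmer en dimension sup\'erieure, J. Reine Angew. Math. 513 (1999), 145--179.

\bibitem{AV} F. Amoroso and E. Viada, Small points on rational subvarieties of tori, Comment. Math. Helv. 87 (2012), 355--383.

\bibitem{Au} P. Autissier, Sur une question d'\'equir\'epartition de nombres alg\'ebriques, C. R. Math. Acad. Sci. Paris 342 (2006), 639--641.

\bibitem{BIR} M. Baker, S.-I. Ih and R. Rumely, A finiteness property of torsion points, Algebra Number Theory 2 (2008), 217--248.

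\bibitem{BM} R. Baker and D. Masser, Galois distribution on tori: a refinement, examples, and applications, Int. Math. Res. Not. IMRN (2023).

\bibitem{BS} F. Balla\"y and M. Sombra, Approximation of adelic divisors and equidistribution of small points, arXiv:2407.14978.

\bibitem{Bilu} Y. Bilu, Limit distribution of small points on algebraic tori, Duke Math. J. 89 (1997), 465--476.

\bibitem{CD} E. Carneiro and M. K. Das, Effective equidistribution of Galois orbits for mildly regular test functions, arXiv preprint (2024).

\bibitem{CLT} A. Chambert-Loir and A. Thuillier, Mesures de Mahler et \'equidistribution logarithmique, Ann. Inst. Fourier 59 (2009), 977--1014.

\bibitem{Ch} Q. Cheng, Small sums of roots of unity: polylogarithmic exceptional sets and conditional separation, arXiv:2610.27231.

\bibitem{DNS} C. D'Andrea, M. Narv\'aez-Clauss and M. Sombra, Quantitative equidistribution of Galois orbits of small points in the $N$-dimensional torus, Algebra Number Theory 11 (2017), 1627--1655.

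\bibitem{DHS} P. Destic, N. Hultberg and M. Szachniewicz, Continuity of heights in families and complete intersections in toric varieties, arXiv preprint (2024).

\bibitem{DH} V. Dimitrov and P. Habegger, Galois orbits of torsion points near atoral sets, Algebra Number Theory 18 (2024); arXiv:1909.06051.

\bibitem{FR} C. Favre and J. Rivera-Letelier, \'Equidistribution quantitative des points de petite hauteur sur la droite projective, Math. Ann. 335 (2006), 311--361.

\bibitem{GS} R. Gualdi and M. Sombra, Heights of complete intersections in toric varieties, arXiv:2412.16308.

\bibitem{Ho} L. H\"ormander, On the division of distributions by polynomials, Ark. Mat. 3 (1958), 555--568.

\bibitem{JLS} R. de Jong, J. Laga and F. Shokrieh, On logarithmic equidistribution of torsion points on abelian varieties, arXiv:2611.35871.

\bibitem{Mi} M. Mignotte, Approximation des nombres alg\'ebriques par des nombres alg\'ebriques de grand degr\'e, Ann. Fac. Sci. Toulouse Math. (5) 1 (1979), 165--170.

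\bibitem{P} C. Petsche, A quantitative version of Bilu's equidistribution theorem, Int. J. Number Theory 1 (2005), 281--291.

\bibitem{SUZ} L. Szpiro, E. Ullmo and S. Zhang, \'Equir\'epartition des petits points, Invent. Math. 127 (1997), 337--347.

\bibitem{W} M. Waldschmidt, Nombres transcendants et groupes alg\'ebriques, Ast\'erisque 69--70 (1979).

\bibitem{Yap} J. W. Yap, Quantitative equidistribution of small points for canonical heights, arXiv:2410.21679.

\bibitem{Y} X. Yuan, Big line bundles over arithmetic varieties, Invent. Math. 173 (2008), 603--649.

\end{thebibliography}

\end{document}
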